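\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Multiplicities and logarithmic derivations]
{Multiplicities, log canonical threshold\\ and logarithmic derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic zero and a smooth
variety $X$ over $k$. Suppose that $Z$ is an irreducible component, of
codimension $n\geq 1$, of a closed subscheme of $X$. This subscheme
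determines a zero-dimensional ideal $I$ in $R=\cO_{X,Z}$. De Fernex, Ein and
Musta\c{t}\u{a} \cite{dFEM} bounded the Samuel multiplicity $e(I)$ and the
length $l(R/I)$ from below in terms of the log canonical threshold $\lc(I)$.
We give an elementary proof of their theorem.

\begin{thm}\label{intro}
Every such ideal satisfies
\begin{equation}\label{intro-e}
e(I)\geq\frac{n^n}{\lc(I)^n},
\end{equation}
with equality exactly when the integral closure of $I$ is a power of the
maximal ideal. If $n\geq 2$, then also
\begin{equation}\label{intro-l}
l(R/I)>\frac{n^n}{n!\cdot\lc(I)^n}.
\end{equation}
\end{thm}

The last restriction is necessary, since $l(R/I)=1/\lc(I)$ when $n=1$.
Inequality (\ref{intro-e}) goes back to Corti \cite{Co} for $n=2$. Its
applications to birational rigidity can be found in \cite{Co} and
\cite{dFEM2}.

Here is the idea of the proof, when $Z$ is a point with local coordinates
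$x_1,\dots,x_n$. Take a divisor $E$ computing $\lc(I)$. Its log discrepancy
is the order along $E$ of the determinant of a logarithmic Jacobian matrix.
We make this matrix triangular by row operations, and let $a_1,\dots,a_n$ be
the orders of the diagonal entries. By the chain rule, differentiating a
polynomial in $x_1,\dots,x_i$ with respect to $x_i$ lowers its order along
$E$ by at most $a_i$. It follows that the monomials $x^u$ with
$\sum a_iu_i<\ord_E(I)$ are linearly independent modulo $I$, and it remains
to count them.

The original proof degenerates $I$ to a monomial ideal. It depends on the
semicontinuity theorem for log canonical thresholds (\cite{DK}, \cite{Mu})
and on Howald's formula \cite{Ho}. Demailly and Pham \cite{DP} also use
degeneration and semicontinuity for their refinement of (\ref{intro-e}) by
mixed multiplicities. Other routes to (\ref{intro-e}) go through $F$-pure
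thresholds and reduction modulo $p$ \cite{TW}, or through pluripotential
theory \cite{ACKPZ}. Two recent proofs use induction on the dimension.
Baily \cite{Ba} obtains the inequality of \cite{DP} by restricting the
valuation ideals of $E$ to a very general hypersurface and comparing
asymptotic thresholds and mixed multiplicities. Pham
\cite[Proposition~6.6]{Ph} obtains (\ref{intro-l}) from hyperplane sections
and weighted thresholds. The argument below needs no degeneration,
restriction theorem, change of characteristic or analysis. All it uses about
the threshold is its definition as a minimum over divisors. We do not treat
the refinement of \cite{DP}.

Several ingredients have earlier sources. The comparison of lattice points
with a simplex, the passage to powers of $I$, and the use of Rees's theorem
for the equality case come from \cite{dFEM}. Bounding an order of vanishing
by repeated differentiation, with a loss controlled by a Jacobian, is
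classical (see \cite[Chapter~IX]{To}). The closest work known to us is
\cite[\S 14.2.2]{Ph}. As described in \cite[\S 1.2]{Ba}, it studies equality
in the Demailly--Pham bound by restricting a valuation to the subrings
$\mathbb C[x_1,\dots,x_i]$, using pluripotential theory. We know that section
only through this description, and we claim no priority for the use of these
subrings.

\section{Bounds for length and multiplicity}

We write $\M$ for the maximal ideal of $R$. A divisor over $X$ is a prime
divisor $E$ on a smooth variety $X'$ with a birational morphism $X'\to X$.
Its center is the closure of its image in $X$, and its log discrepancy is
$A(E)=1+\ord_E(K_{X'/X})$. For a nonzero proper ideal $I\subset R$,
$$
\lc(I)=\min_E\frac{A(E)}{\ord_E(I)},
$$
where $E$ runs over the divisors with center containing $Z$ and
$\ord_E(I)>0$. The minimum is attained on any log resolution (see \cite{Ko}),
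and a divisor attaining it is said to compute $\lc(I)$. Put
$\mu(I)=1/\lc(I)$. In this section $I$ is zero-dimensional, so all these
divisors have center exactly $Z$.

\begin{thm}\label{length}
For every zero-dimensional ideal $I\subset R$,
$$
l(R/I)\geq\frac{n^n\mu(I)^n}{n!},
$$
and the inequality is strict if $n\geq 2$.
\end{thm}

The bound for the multiplicity is an immediate consequence.

\begin{thm}\label{mult}
For every zero-dimensional ideal $I\subset R$,
$$
e(I)\geq n^n\mu(I)^n.
$$
\end{thm}

\begin{proof}
The definition gives $\mu(I^t)=t\mu(I)$, so
$n!\,l(R/I^t)/t^n\geq n^n\mu(I)^n$ by Theorem~\ref{length}. The left side
tends to $e(I)$ as $t\to\infty$.
\end{proof}

To prepare for the proof of Theorem~\ref{length}, we express the log
discrepancy in coordinates. Let $E$ be any divisor over $X$ with center $Z$.
Put $S=\cO_{X',E}$ and $v=\ord_E$, and let $x_1,\dots,x_n$ be a regular
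system of parameters of $R$. Choose $z_1,\dots,z_r\in R$ lifting a
transcendence basis of $k(Z)$ over $k$. Choose also a uniformizer $y_1$ of
$S$, and $y_2,\dots,y_n\in S$ lifting a transcendence basis of $k(E)$ over
$k(Z)$. Then $(x,z)$ and $(y,z)$ are \'etale coordinates on $X$ and $X'$ at
the generic points of $Z$ and $E$. Hence $\det(\partial x_j/\partial y_i)$ is
a local equation of $K_{X'/X}$, and the derivations
$$
D_1=y_1\frac{\partial}{\partial y_1},\qquad
D_i=\frac{\partial}{\partial y_i}\quad(2\leq i\leq n)
$$
of $S$ satisfy
\begin{equation}\label{det}
v\big(\det(D_ix_j)\big)=A(E).
\end{equation}
They are logarithmic along $E$, that is, $D_iy_1\in y_1S$. By the Leibniz
rule, this gives
\begin{equation}\label{log}
v(D_ig)\geq v(g)\quad\text{for all }g.
\end{equation}
In particular they extend by continuity to the completion $\widehat S$,
where (\ref{log}) still holds.

By Cohen's theorem in characteristic zero (see \cite[\S 28]{Ma}), the
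subfield $k(z)$ of $R$ lies in a coefficient field $K$ of $\widehat R$, and
$\widehat R=K[[x_1,\dots,x_n]]$. We apply $v$ and $D_i$ to elements of
$\widehat R$ through the map $\widehat R\to\widehat S$, with $v(0)=\infty$.
The $D_i$ vanish on $k(z)$, hence on its separable algebraic extension $K$.
(If $Z$ is a point, then $r=0$ and $K=k$, and the completions can be
ignored.)

For $a,u\in\R^n$ we write $a\cdot u=\sum a_iu_i$.

\begin{lem}\label{key}
There are positive integers $a_1,\dots,a_n$, with sum $A(E)$ and with
$a_1=v(x_1)$, such that every nonzero polynomial $f\in K[x_1,\dots,x_n]$
contains a monomial $x^u$ for which
$$
v(f)\leq a\cdot u.
$$
\end{lem}

\begin{proof}
We perform Gaussian elimination on the matrix $(D_ix_j)$, whose rows
correspond to the derivations. Move to the top a row whose first entry has
least order. Since $S$ is a discrete valuation ring, this entry divides those
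below it, and we clear them by subtracting multiples of the top row. Continue
in the same way with the remaining rows. These operations replace the $D_i$
by $S$-linear combinations of them, and change the determinant at most by a
sign. So the new $D_i$ still vanish on $K$ and satisfy (\ref{det}) and
(\ref{log}), and in addition
$$
D_ix_j=0\quad\text{for }j<i.
$$
Set $a_i=v(D_ix_i)$. Then $\sum a_i=A(E)$ by (\ref{det}), and
$a_i\geq v(x_i)>0$ by (\ref{log}). Moreover $a_1=v(x_1)$, because in
characteristic zero the entry $y_1\,\partial x_1/\partial y_1$ of the
original first column has order exactly $v(x_1)$.

If $g\in K[x_1,\dots,x_i]$, the chain rule reduces to
$D_ig=(\partial g/\partial x_i)\,D_ix_i$. Thus (\ref{log}) gives
\begin{equation}\label{step}
v(g)\leq v(\partial g/\partial x_i)+a_i
\qquad\text{for }g\in K[x_1,\dots,x_i].
\end{equation}
Let $u_n$ be the degree of $f$ in $x_n$. Differentiating $u_n$ times with
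respect to $x_n$, we get $u_n!$ times the coefficient of $x_n^{u_n}$, a
nonzero polynomial in $x_1,\dots,x_{n-1}$. Let $u_{n-1}$ be its degree in
$x_{n-1}$, and repeat. We end with a nonzero constant, namely
$u_1!\cdots u_n!$ times the coefficient of $x^u$ in $f$. This constant has
order zero, and (\ref{step}) applies at every step, so $v(f)\leq a\cdot u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
Let $E$ be a divisor with center $Z$, take the weights $a_i$ from
Lemma~\ref{key}, and consider the simplex
$$
T=\{u\in\R_{\geq0}^n \mid a\cdot u<v(I)\}.
$$
By the lemma, a nontrivial $K$-linear combination of the monomials $x^u$
with $u\in T\cap\N^n$ has order less than $v(I)$, so it is not in
$I\widehat R$. Therefore
$$
l(R/I)=\dim_K\widehat R/I\widehat R\geq\#(T\cap\N^n).
$$
Rounding down the coordinates of a point of $T$ keeps it in $T$. Hence the
cubes $u+[0,1)^n$ with $u\in T\cap\N^n$ cover $T$, and
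\begin{equation}\label{l-weights}
l(R/I)\geq\Vol(T)=\frac{v(I)^n}{n!\,a_1\cdots a_n}
\geq\frac{n^n}{n!}\left(\frac{v(I)}{A(E)}\right)^n.
\end{equation}
The last step is the arithmetic--geometric mean inequality
$a_1\cdots a_n\leq(A(E)/n)^n$. Taking $E$ to compute $\lc(I)$ gives the
required bound.

If $n\geq2$, choose $u\in T\cap\N^n$ with $a\cdot u$ maximal. Then
$a\cdot u+a_1\geq v(I)$, so $a\cdot(u+(1,\dots,1))>v(I)$. Thus a part of the
cube at $u$ of positive volume lies outside $T$, and the first inequality in
(\ref{l-weights}) is strict.
\end{proof}

The weights do not depend on the ideal. Applying (\ref{l-weights}) to $I^t$
and letting $t\to\infty$, we get, for every divisor $E$ with center $Z$,
\begin{equation}\label{e-weights}
e(I)\geq\frac{v(I)^n}{a_1\cdots a_n}\geq
n^n\left(\frac{v(I)}{A(E)}\right)^n.
\end{equation}
From this we can read off the equality case, which completes the proof of
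Theorem~\ref{intro}.

\begin{thm}\label{equality}
Equality holds in Theorem~\ref{mult} if and only if $\overline I=\M^q$ for
some positive integer $q$, and then $q=n\mu(I)$.
\end{thm}

\begin{proof}
Suppose that $e(I)=q^n$, where $q=n\mu(I)$. Since $q$ is rational and $q^n$
is an integer, $q$ is an integer. Let $E$ compute $\lc(I)$, and number the
parameters so that $v(x_1)=v(\M)$. Both inequalities in (\ref{e-weights}) are
equalities, so all the $a_i$ are equal. Their common value is
$c=A(E)/n=v(\M)$.

Write a nonzero $f\in I$ as $f_d+g$, where $f_d\in K[x_1,\dots,x_n]$ is a
nonzero form of degree $d$ and $g\in\M^{d+1}\widehat R$. Lemma~\ref{key}
gives $v(f_d)\leq cd$, while $v(g)\geq c(d+1)$. Hence
$$
cq=v(I)\leq v(f)=v(f_d)\leq cd.
$$
This shows that $I\subseteq\M^q$, and both ideals have multiplicity $q^n$.
By Rees's theorem \cite{Re}, nested zero-dimensional ideals of equal
multiplicity in a regular local ring have the same integral closure. As
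$\M^q$ is integrally closed, $\overline I=\M^q$.

Conversely, if $\overline I=\M^q$, then $e(I)=q^n$. The divisor obtained by
blowing up $Z$ has log discrepancy $n$, and $I$ has order $q$ along it. So
$q\leq n\mu(I)$, and Theorem~\ref{mult} forces equality.
\end{proof}

\begin{rmk}
The weights can be larger than the orders of the coordinates. For
$I=(x_1^5,\,x_2-x_1^2)$, consider the divisor $y_1=0$ in the chart
$x_1=y_1$, $x_2=y_1^2+y_1^5y_2$. Here $v(I)=5$ and
$$
(D_ix_j)=\begin{pmatrix} y_1 & 2y_1^2+5y_1^5y_2\\ 0 & y_1^5\end{pmatrix},
$$
so $a=(1,5)$, although $v(x_2)=2$. The monomials counted in the proof are
$1,x_1,\dots,x_1^4$, which form a basis of $R/I$.
\end{rmk}

\section{Ideals with a fixed part in codimension two}

The same weights give a short proof of \cite[Theorem~2.2]{dFEM}, the
inequality from which the bound for Segre numbers is deduced in that paper.
Assume that $n=2$, and let $I=f\cdot\fa$, where $f\in R$ is nonzero and $\fa$
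is zero-dimensional.

\begin{thm}\label{codim2}
In this situation,
$$
e(\fa)\geq4\mu(I)\big(\mu(I)-\mult_Z(f)\big).
$$
\end{thm}

\begin{proof}
Put $\mu=\mu(I)$ and $d=\mult_Z(f)$. We may assume that $\mu>d$. Let $E$
compute $\lc(I)$. If its center were a divisor on $X$, we would have $A(E)=1$
and $\mu=\ord_E(f)\leq d$. So its center is $Z$.

After a general $k$-linear change of the parameters, $x_2^d$ occurs in the
expansion of $f$, so that $\partial^df/\partial x_2^d$ is a unit. Take the
weights $a_1,a_2$ for these parameters. By continuity, the identity
$D_2g=(\partial g/\partial x_2)\,D_2x_2$ holds for all
$g\in K[[x_1,x_2]]$, and hence so does (\ref{step}) with $i=2$. Applying it
$d$ times gives $v(f)\leq da_2$. Therefore
$$
v(\fa)=\mu(a_1+a_2)-v(f)\geq\mu a_1+(\mu-d)a_2
\geq2\sqrt{\mu(\mu-d)a_1a_2}.
$$
Now (\ref{e-weights}), applied to $\fa$, yields
$e(\fa)\geq v(\fa)^2/(a_1a_2)\geq4\mu(\mu-d)$.
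\end{proof}

\end{document}
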